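# Depinning Thresholds of Delay-Driven Localized Structures in a Weakly Inhomogeneous Swift-Hohenberg Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the feedback strength at which a localized structure of the delayed Swift-Hohenberg equation breaks away from a weak inhomogeneity of the injected beam. Assuming that the structure is linearly stable without feedback, we prove that the full equation reduces, on an attracting invariant manifold, to a second-order equation for the position. Its coefficients are explicit and its remainder is controlled. In one dimension the depinning threshold is the maximum of a ratio of two integrals, and we show why the oscillations end in a saddle-node bifurcation of limit cycles. In two dimensions the structure circles the inhomogeneity. We classify the stability of these orbits and obtain the threshold in closed form. For wide beams, a theory restricted to back-and-forth motion overestimates the shift of the planar threshold by a factor of at least $e/\sqrt3\approx1.57$.

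## I. Introduction

Localized structures occur in many driven dissipative media [1], and near the onset of optical bistability they are described by a Swift-Hohenberg equation [2]. Time-delayed feedback of strength $\alpha$ and delay $\tau$ sets them in motion once $\alpha\tau>1$ [3]. The normal form of this drift bifurcation in a homogeneous medium was derived in [4]. Inhomogeneities oppose the motion, and their competition with an imposed drift was studied in [5].

Tabbert, Schelte, Tlidi and Gurevich [6] combined delayed feedback with a Gaussian inhomogeneity. They found that a pinned structure first oscillates and then escapes. By numerical continuation in one dimension, they identified the escape with a saddle-node bifurcation of limit cycles. They also proposed an amplitude equation, accurate only at the onset of oscillations, and a potential well model, which assumes a rigid profile and is solved numerically. The potential well approach was later applied to Kerr resonators [7]. To our knowledge, neither a formula for the depinning threshold nor a proof of the scenario has been given.

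Several ingredients used below are familiar from other settings. Pulses of reaction-diffusion systems near a drift bifurcation obey equations for position and velocity [8], and such equations have been used to study pinning [9]. Repulsive delayed feedback also propels single particles [10]. Self-propelled particles in a central potential are known to select circular orbits [11, 12], and criteria for rotation versus oscillation at small amplitude were given in [13].

In this paper we treat the full delay partial differential equation, without assuming a rigid profile, for a small amplitude $A$ of the inhomogeneity. We show that depinning occurs at

$$
\alpha_{\rm dep}=\frac1\tau+\frac A3\,\beta_d+o(A),\qquad
\beta_1=\max_z M(z),\qquad
\beta_2=\max_r\,(1+\nu r^2)\frac{U'(r)}{r}, \tag{1}
$$

in dimension $d=1,2$. The pinning potential $U$, the constant $\nu$ and the function $M$ are defined in Eqs. (4) and (16). They involve only the beam profile and the unperturbed stationary structure. When the maximum is nondegenerate, the corresponding saddle-node bifurcation is located with an error $O(A^2)$.

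Section II specifies the model and the assumptions, and Sec. III collects the linear estimates. The order-parameter equation is derived in Sec. IV and is used in Sec. V to find the thresholds. Section VI summarizes the results and their limits.

## II. The Model

For $x\in\mathbb R^d$, $d=1,2$, the model of [6] reads

$$
\partial_tq=(-a_1\Delta-a_2\Delta^2+C)q+Y_0+Ah(x)-q^3+\alpha[q(t)-q(t-\tau)], \tag{2}
$$

with $h(x)=e^{-|x|^2/B}$ and $a_1,a_2,A>0$. Let $q_\infty$ be the uniform background for $A=0$. The deviation $u=q-q_\infty$ satisfies

$$
\partial_tu=F(u)+Ah+\alpha[u(t)-u(t-\tau)], \tag{3}
$$

where $F(u)=(-a_1\Delta-a_2\Delta^2+C-3q_\infty^2)u-3q_\infty u^2-u^3$. States are continuous histories on $[-\tau,0]$ with values in $H^2(\mathbb R^d)$. This space is an algebra, so the nonlinearity is smooth. The $L^2$ product is denoted by $\langle\cdot,\cdot\rangle$.

We assume throughout that the homogeneous system without feedback has a stable localized structure, as found numerically in [4, 6].

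**(H)** There is a solution $Q\ne0$ of $F(Q)=0$ that is even ($d=1$) or radial ($d=2$) and decays exponentially with all its derivatives. The kernel of the self-adjoint operator $F'(Q)$ is spanned by the Goldstone modes $\partial_jQ$. The rest of its spectrum lies in $(-\infty,-\gamma]$ for some $\gamma>0$.

We write $Q_R=Q(\cdot-R)$ and $\varphi_R=\nabla Q_R$, and define

$$
m=\int(\partial_1Q)^2dx,\qquad \nu=\frac1m\int(\partial_1^2Q)^2dx,\qquad U(R)=-\frac1m\langle h,Q_R\rangle. \tag{4}
$$

Up to the factor $A$, $U$ is the weak-inhomogeneity limit of the potential introduced in [6]. It depends only on $r=|R|$ and decays exponentially with its derivatives. We assume that the center is attracting, that is, $\beta_0:=U''(0)>0$.

The natural parameters are

$$
\delta=\alpha\tau-1,\qquad \beta=\frac{3(\alpha-1/\tau)}{A},\qquad \eta=\frac{\sqrt{2\tau A}}{3},\qquad \Omega=\sqrt{\frac{2A}{\tau}}. \tag{5}
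$$

Thus $\delta=\frac32\beta\eta^2$, $A=9\eta^2/(2\tau)$ and $\Omega=3\eta/\tau$. We keep $\tau$ and $B$ fixed, let $\beta$ vary in a bounded interval, and take $A$ small. The letters $K$ and $c$ denote positive constants independent of $A$.

## III. Linear Stability Analysis

We expand about $A=0$, $\alpha\tau=1$. A mode of $F'(Q)$ with eigenvalue $-\sigma\le0$ then evolves according to $\dot z=-\sigma z+[z(t)-z(t-\tau)]/\tau$. The characteristic equation is

$$
\lambda+\sigma=\lambda\int_0^1e^{-\lambda\tau s}\,ds. \tag{6}
$$

If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, the right side has modulus less than $|\lambda|$ and the left side has modulus at least $|\lambda|$. Hence the only possible root with $\operatorname{Re}\lambda\ge0$ is $\lambda=0$. It occurs only for $\sigma=0$, and it is then double. Let $k_\sigma(t)$ denote the fundamental solution.

### A. Stable modes

The bound $|k_\sigma(t)|\le Ke^{-ct}$ holds uniformly for $\sigma$ in compact subsets of $(0,\infty)$ [14]. For $\sigma\ge3/\tau$, let $S$ be the supremum of $e^{ct}|k_\sigma(t)|$ over a finite time interval. Variation of constants gives $S\le1+Se^{c\tau}/(2-c\tau)$. For small $c$ the bound is therefore uniform on $[\gamma,\infty)$.

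Let $P_Rw=m^{-1}\langle w,\varphi_R\rangle\cdot\varphi_R$ be the projection onto the Goldstone modes. The operator $\mathfrak K_R=F'(Q_R)-\gamma P_R$ is self-adjoint with spectrum in $(-\infty,-\gamma]$, and $\|(-\mathfrak K_R)^{1/2}w\|_{L^2}$ is equivalent to the $H^2$ norm. By the spectral theorem, for any fixed $R$ the solutions of

$$
\dot w=\mathfrak K_Rw+[w(t)-w(t-\tau)]/\tau \tag{7}
$$

decay like $Ke^{-ct}$, with constants independent of $R$.

### B. Translational modes

For $\sigma=0$, the residue at the double root gives $k_0(t)=2t/\tau+2/3+O(e^{-ct})$. Consider the forced equation $\dot R=D/\tau+\zeta(t)$, where $D=R(t)-R(t-\tau)$. We split the history of $R$ into its center and stable parts [14],

$$
R(t+\theta)=X(t)+\theta V(t)+\psi_t(\theta),\qquad -\tau\le\theta\le0 .
$$

Then

$$
\dot X=V+\tfrac23\zeta,\qquad \dot V=\tfrac2\tau\zeta, \tag{8}
$$

while $\psi_t$ obeys an exponentially stable linear equation forced by $\zeta$. In these variables $R=X+\psi(0)$ and $D=\tau V+\psi(0)-\psi(-\tau)$.

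## IV. Order-Parameter Equation

Our goal is a closed equation for the position of the structure. Center manifolds near orbits of the Euclidean group were constructed in [15] for symmetric systems. Here the symmetry is broken and a delay is present, so we give the construction in full.

### A. Equations for position and shape

We write $u=Q_R+w$. Instead of imposing an orthogonality condition on $w$, we let $R$ relax toward the true position, an idea also used for stochastic fronts [16]. Consider

$$
\begin{aligned}
\dot R&=D/\tau+\zeta, &\qquad \zeta&=-\frac\gamma m\langle w,\varphi_R\rangle+\frac{\delta}{\tau}D,\\
\dot w&=\mathfrak K_Rw+[w(t)-w(t-\tau)]/\tau+G,
\end{aligned} \tag{9}
$$

where

$$
G=Ah+N+\frac\delta\tau[w(t)-w(t-\tau)]+\alpha\,(Q_R-Q_{R-D}+D\cdot\varphi_R)
$$

and $N=-3(q_\infty+Q_R)w^2-w^3$. Inserting (9) into $\dot u=\dot w-\dot R\cdot\varphi_R$ gives exactly Eq. (3). Conversely, every solution of (3) arises in this way, for any choice of the initial history of $R$.

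Two properties of (9) matter below. No shift acts on $w$, so the system is smooth in $R$. Also, $G$ is of second order in $(w,D,\delta,\eta)$.

### B. Invariant manifold

We use the standard theorem on attracting invariant graphs [17, 18] in the following form.

> For each $n$ there is a $\kappa>0$ with the following property. Let $\mathcal B$ be a closed ball about the origin of a Banach space. Let $\Psi(\xi,y)=(\xi+\Psi_1(\xi,y),\Psi_2(\xi,y))$ map $\mathbb R^l\times\mathcal B$ into $\mathbb R^l\times\frac12\mathcal B$. Suppose that $\Psi$ has bounded derivatives of orders $1,\dots,n+1$ and that $\|D\Psi_1\|,\|D\Psi_2\|\le\kappa$. Then the points having a backward orbit in $\mathbb R^l\times\mathcal B$ form a graph $y=\Sigma(\xi)$. The function $\Sigma$ has Lipschitz constant at most 1 and bounded derivatives up to order $n$. There is a continuous map $\pi$ onto the graph such that $\|\Psi^jZ-\Psi^j\pi Z\|\le K2^{-j}\|y-\Sigma(\xi)\|$ for all $Z=(\xi,y)$ and $j\ge0$.

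We regard $\delta$ and $\eta$ as variables that are constant in time, and we allow $\eta$ to have either sign. Set $\mu=(V,\delta,\eta)$ and $\xi=(X,\mu)$, and let $y$ consist of $\psi$ and the history of $w$.

Let $\chi=\chi_0(|\mu|/\rho)$ be a smooth cutoff, equal to 1 for $|\mu|\le\rho$ and to 0 for $|\mu|\ge2\rho$. We multiply three terms by $\chi$: the term $V$ in (8), the term $\delta D/\tau$ in $\zeta$, and $G$. Let $\Psi$ be the time-$T$ map of this modified system on $\|y\|\le\rho$. Its derivatives of every positive order are bounded, uniformly in $\xi$.

Fix $T$ and let $\rho\to0$. On $[0,T]$, both $y$ and $R-X(0)$ remain $O(\rho)$. The terms $\chi G$ and $\chi\delta D$ are $O(\rho^2)$, with first derivatives $O(\rho)$. Up to an error $O(\rho)$, the derivative $D\Psi$ is therefore that of the system in which these terms are dropped and $R$ is frozen in $\mathfrak K_R$ and $\varphi_R$. This derivative is triangular:

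- Its diagonal blocks on $X$ and $\mu$ are the identity.
- Its diagonal blocks on $\psi$ and $w$ have norm at most $Ke^{-cT}$, by Sec. III.
- Its off-diagonal blocks map $\mu$ to $X$, and $w$ to $(X,V,\psi)$. They are bounded independently of $\rho$.

We first take $T$ large. We then use the norm $\max(|X|,b|\mu|,\|\psi\|,b^2\|w\|)$ with $b$ large, which makes the off-diagonal blocks small. Finally we take $\rho$ small. This gives $\|D\Psi_{1,2}\|\le\kappa$. Since $\Psi_2(\xi,0)=O(\rho^2)$, the theorem applies, and $\Sigma=O(\rho^2)$.

Along a backward orbit on the graph, $y$ is $O(\rho^2)$ at intermediate times as well. Time translates of this orbit are thus again backward orbits in the ball, so the graph is invariant under the semiflow. By uniqueness, it respects rotations and reflections and is even in $\eta$.

The points with $\mu=0$, $y=0$ are fixed, and $\partial_\xi\Psi_2=0$ there. Differentiating the invariance relation $\Sigma(\xi+\Psi_1)=\Psi_2$ at such a point gives $(1-\kappa)\|D\Sigma\|\le\kappa\|D\Sigma\|$. Hence $D\Sigma=0$ at $\mu=0$, and $\Sigma=O(|\mu|^2)$ uniformly in $X$.

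On the graph we thus have $R=X+O(|\mu|^2)$ and $v:=\dot R=V+O(|\mu|^2)$. For small $|\mu|$ we may use $(R,v)$ as coordinates. The dynamics becomes

$$
\ddot R=f(R,v,\delta,\eta),
$$

where both $f$ and $w$ vanish to second order at $(v,\delta,\eta)=0$. The map from $(R,v)$ to the history of $u$ is $C^1$-close to $(R,v)\mapsto Q_{R+\theta v}$, so it is an embedding.

### C. Motion on the manifold

To compute $f$, put $(v,\delta,\eta)=(\epsilon\hat v,\epsilon^2\hat\delta,\epsilon\hat\eta)$, with the hatted variables bounded. Here $O(\epsilon^j)$ means $\epsilon^j$ times a function that is bounded together with its derivatives in $(R,\hat v,\hat\delta,\hat\eta,\epsilon)$. Only finitely many derivatives are lost below, which is harmless because $n$ is arbitrary.

Both $f$ and $w$ are $O(\epsilon^2)$. Along the flow,

$$
\frac{d}{dt}=\epsilon\,(\hat v\cdot\partial_R+\epsilon^{-2}f\cdot\partial_{\hat v}),
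$$

so each time derivative gains a factor $\epsilon$. Taylor's formula for $u(t-\tau)$ turns Eq. (3) into

$$
\Big(-\delta\,\partial_t+\frac\tau2\partial_t^2-\frac{\tau^2}6\partial_t^3\Big)Q_R=F(Q_R+w)+Ah+O(\epsilon^4). \tag{10}
$$

We project (10) onto $\varphi_R$. Since $F'(Q_R)$ is self-adjoint and annihilates $\varphi_R$,

$$
\langle F(Q_R+w),\varphi_R\rangle=\langle N,\varphi_R\rangle=O(\epsilon^4).
$$

The shape deformation therefore drops out at this order. Moreover, $\langle h,\varphi_R\rangle=m\nabla U$.

Second derivatives of $Q$ are orthogonal to $\nabla Q$ by parity. By symmetry, $\|(v\cdot\nabla)^2Q\|_{L^2}^2=m\nu|v|^4$. Differentiating this in $v$ and integrating by parts gives $\langle(v\cdot\nabla)^3Q,\nabla Q\rangle=-m\nu|v|^2v$. Thus

$$
\langle\partial_tQ_R,\varphi_R\rangle=-mv,\qquad
\langle\partial_t^2Q_R,\varphi_R\rangle=-mf,\qquad
\langle\partial_t^3Q_R,\varphi_R\rangle=-m\dot f+m\nu|v|^2v,
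$$

and the projection reads

$$
\frac\tau2f=-A\nabla U+\delta v+\frac{\tau^2}6\dot f-\frac{\tau^2\nu}6|v|^2v+O(\epsilon^4).
$$

In particular, $\frac\tau2f=-A\nabla U+O(\epsilon^3)$. Differentiating gives $\frac\tau2\dot f=-A(\nabla^2U)v+O(\epsilon^4)$, where $\nabla^2U$ is the Hessian. We conclude that

$$
\frac\tau2\ddot R=-A\nabla U+\Big[\delta-\frac{\tau A}3\nabla^2U-\frac{\tau^2\nu}6|\dot R|^2\Big]\dot R+O(\epsilon^4). \tag{11}
$$

For $A=0$ this has the form of the drift normal form of [4].

It remains to check that solutions stay in the region where $\chi=1$. For $\delta=O(A)$, take $\epsilon^2=|v|^2+A$. The function $\mathcal E=\tau|v|^2/4+AU$ then satisfies

$$
\dot{\mathcal E}=-\frac{\tau^2\nu}6|v|^4+O\big(A|v|^2+|v|^5+A^2|v|\big).
$$

This is negative for $K\sqrt A\le|v|\le\rho_1$, with $\rho_1>0$ independent of $A$. Orbits on the manifold with small initial speed therefore keep a small speed. They enter and remain in the set $\mathcal E\le AE_{\max}$, for any sufficiently large constant $E_{\max}$.

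Now let an initial history lie at a small distance $\varepsilon$ from some $Q_{R_0}$. We lift it to a point $Z$ by choosing $R\equiv R_0$ on $[-\tau,0]$. The orbits of $Z$ and $\pi Z$ stay within $K(\varepsilon+A)$ of each other. Hence $\chi=1$ along both, and both give solutions of (3).

Similarly, a history close to a point of the manifold can be lifted using that point's history of $R$. Stability on the manifold thus implies stability for (3). Instability carries over because the manifold is embedded.

Setting $\epsilon=\eta$, $s=\Omega t$ and $v=\Omega p$ in (11), we obtain the following result. Primes on $R$, $p$ and functions of them denote $d/ds$.

**Result 1.** *Assume (H). There are $A_0,\rho_0>0$ such that for $0<A<A_0$ the following holds. Equation (3) has a forward invariant manifold of solutions $u=Q_R+O(A)$, with coordinates $(R,p)$ in the region $|p|^2/2+U(R)\le E_{\max}$. On this manifold*

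$$
R'=p,\qquad p'=-\nabla U+\eta\,\big[\beta-\nabla^2U-\nu|p|^2\big]p+\eta^2\mathcal R(R,p,\beta,\eta). \tag{12}
$$

*The remainder $\mathcal R$ is bounded together with its derivatives up to any prescribed order. It is equivariant under rotations and reflections, and*

$$
\mathcal R(R,-p,\beta,-\eta)=\mathcal R(R,p,\beta,\eta). \tag{13}
$$

*Every solution starting at a distance $\varepsilon\le\rho_0$ from some $Q_{R_0}$ converges exponentially to a solution that eventually lies on the manifold. The latter starts with $|R-R_0|+|\dot R|\le K(\varepsilon+A)$. Equilibria and periodic orbits of (12) have the same stability for (12) and for (3).*

The relation (13) says that changing the sign of $\eta$ reverses time. As a first application, linearize (12) at the origin. The coefficient of $p$ is odd in $\eta$, so it equals $\eta[\beta-\beta_0+O(\eta^2)]$. The pinned state therefore becomes oscillatory unstable at

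$$
\alpha_{\rm crit}=\frac1\tau+\frac A3\beta_0+O(A^2). \tag{14}
$$

## V. Analytic Description of Depinning

### A. One dimension: Oscillations in the well

In [6] the potential is found to be a well flanked by two maxima. We assume this shape in the following form.

**(W)** There is an $r_*>0$ with $U'>0$ on $(0,r_*)$ and $U'(r_*)=0>U''(r_*)$. Moreover, $U(r_*)>0$, and $U(r)<U(r_*)$ for $r>r_*$.

We absorb $\mathcal R(R,0,\beta,\eta)$ into an even potential $U_\eta$. It equals $U+O(\eta^2)$, with derivatives, on bounded intervals. Equation (12) then has equilibria at $0$ and at two saddles $\pm r_\eta$, where $r_\eta=r_*+O(\eta^2)$. The energy $E=p^2/2+U_\eta$ satisfies

$$
E'=\eta\,[\beta-U''-\nu p^2+O(\eta)]\,p^2. \tag{15}
$$

We analyze (15) by the energy balance method [19].

**The balance function.** For an amplitude $z\in(0,r_*]$, let $p_z(R)=\sqrt{2[U(z)-U(R)]}$ and

$$
M(z)=\frac{J(z)}{I(z)},\qquad I=\int_0^zp_z\,dR,\qquad J=\int_0^z(U''+\nu p_z^2)\,p_z\,dR. \tag{16}
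$$

Integration by parts gives $\int U''p_z\,dR=\int U'^2/p_z\,dR$, so $M>0$.

For small $z$, the weight $p_z$ is proportional to $\sqrt{z^2-R^2}$ to leading order, and the weighted mean of $R^2$ is $z^2/4$. Hence

$$
M(z)=\beta_0+\frac\Gamma8z^2+O(z^4),\qquad \Gamma=U''''(0)+6\nu\beta_0. \tag{17}
$$

Thus $M$ is continuous on $[0,r_*]$. We set $\beta_1=\max M$.

To study $M$ near $r_*$, we differentiate with respect to the level $H=U(z)$:

$$
I_H=\int_0^z\frac{dR}{p_z},\qquad J_H=\int_0^z\Big(\frac{U''}{p_z}+3\nu p_z\Big)dR.
$$

As $z\to r_*$, the integral $I_H$ diverges, and the divergence comes only from the neighborhood of $r_*$. Therefore $J_H/I_H\to U''(r_*)<0$, and

$$
\frac{dM}{dH}=\frac{I_H}{I}\Big(\frac{J_H}{I_H}-M\Big)\to-\infty. \tag{18}
$$

So the maximum of $M$ is never attained at the separatrix. If $\Gamma>0$, it is attained in the interior of $(0,r_*)$.

**Periodic orbits.** Follow an orbit from a turning point $(-z,0)$ to the next one, $(\tilde z,0)$. The map $z\mapsto\tilde z$ is increasing. By reflection symmetry, its fixed points correspond to the periodic orbits around the origin.

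On compact subintervals of $(0,r_*)$ the map is smooth in $(z,\beta,\eta)$, and (15) gives

$$
\tilde z-z=\eta\Big\{\frac{2I(z)}{U'(z)}[\beta-M(z)]+O(\eta)\Big\}.
$$

By the implicit function theorem, $\tilde z-z$ is a positive multiple of $\beta-M_\eta(z)$ for $\eta>0$, where $M_\eta$ is smooth and $M_0=M$. By (13), the map for $-\eta$ is the inverse of the map for $\eta$. The two maps have the same fixed points, so $M_{-\eta}=M_\eta$. It follows that $M_\eta=M+O(A)$ in $C^2$.

Suppose that $\beta<M_\eta(z)$. Then the map sends $(0,z]$ into itself, and each sequence of turning points in this interval is monotone. If the origin is repelling, the sequence converges to a positive fixed point.

**Escape from the well.** We need an estimate that remains valid up to the saddles. Along any swing from $-z$ to $\tilde z\le r_\eta$, Eq. (15) gives $dE/dR=O(\eta)$. Hence $p^2=2[U(z)-U(R)]+O(\eta)$, and $\tilde z-z\to0$ uniformly as $\eta\to0$.

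The mean of $U''+\nu p^2$ with weight $p\,dR$ therefore tends to $M(z)$, uniformly in $z$. For $z$ bounded away from zero, this follows from the uniform convergence of $p$. For small $z$, both quantities are close to $\beta_0$. Extending $M$ by a constant beyond $r_*$, we obtain

$$
U_\eta(\tilde z)-U_\eta(z)=\eta\,[\beta-M(z)+o(1)]\int_{-z}^{\tilde z}p\,dR. \tag{19}
$$

Let $\beta>\beta_1$ and let $A$ be small. By (19), successive turning points move outward. A given orbit stays outside its first loop, so the increments (19) are bounded below along it. It therefore has only finitely many turning points between the saddles. After the last one, $R$ is monotone. The orbit then either converges to an equilibrium or crosses $\pm r_\eta$ with $p\neq0$.

**Passage to infinity.** Suppose that the orbit crosses $r_\eta$ with $p>0$. Put $H_1=\min\{U(r_*)/2,\ \beta_1/(8\nu)\}$. Choose $L>r_*$ such that $|U|\le H_1/2$ and $|U''|\le\beta_1/8$ on $[L,\infty)$.

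Just beyond $r_\eta$ we have $U_\eta'<0$, so the orbit cannot stop there. On $[r_\eta,L]$ we have $E\ge U(r_*)-O(\eta)$. By (W), the orbit thus clears all outer barriers. It reaches $L$ with $H:=p^2/2+U>H_1$.

For $R\ge L$, Eq. (12) gives

$$
H'=\eta[(\beta-U''-\nu p^2)p^2+O(\eta)].
$$

At the level $H=H_1$ we have $H_1\le p^2\le3H_1$, so $H'>0$ there. Consequently $p\ge\sqrt{H_1}$ for all later times, and $R\to\infty$. Eventually $p'=\eta(\beta-\nu p^2)p+O(\eta^2)$, so $p$ enters and stays in an $O(\eta)$ neighborhood of $\sqrt{\beta/\nu}$.

**The saddle-node.** Suppose that $M$ has a unique global maximum, which is interior and nondegenerate. Then $M_\eta$ has a nondegenerate maximum $\beta_{\rm f}=\beta_1+O(A)$ nearby, and two periodic orbits merge there.

Let $\beta>\beta_{\rm f}$. Swings near the maximizing amplitude grow because $\beta>M_\eta$. All other swings grow by (19). The escape argument thus applies to every $\beta>\beta_{\rm f}$.

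**Result 2.** *Let $d=1$, and assume (H) and (W). For sufficiently small $A$:*

1. *Periodic orbits with amplitude $z$ in a compact subinterval of $(0,r_*)$ are given by $\beta=M(z)+O(A)$. They are stable where $M'>0$ and unstable where $M'<0$.*
2. *Let $\beta_0<\beta<M(z)$ for some $z<r_*$. Every orbit with a turning point in $0<|R|\le z$ then remains in $|R|\le z$ and tends to a periodic orbit.*
3. *Let $\beta>\beta_1$. Every orbit starting between the saddles either tends to one of the three unstable equilibria or escapes to infinity. In the latter case its speed is eventually $\sqrt{6(\alpha\tau-1)/(\nu\tau^2)}\,[1+O(\sqrt A)]$.*
4. *The maximum of $M$ does not lie at $r_*$, and it is interior if $\Gamma>0$. If it is interior, unique and nondegenerate, then trapping ends and item 3 begins at a single saddle-node bifurcation of limit cycles, at $\alpha=1/\tau+A\beta_1/3+O(A^2)$.*

Equation (18) explains the bifurcation observed in [6]. The branch of oscillations must turn back before it reaches the saddles, so depinning cannot take place through a heteroclinic cycle. The speed in item 3 agrees with the free drift speed found in [3].

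### B. Two dimensions: Rotating structures

In the plane, the angular momentum $\ell=R\times p$ provides an additional slow variable. Assumption (W) is not needed here.

By reflection symmetry, the component of $\mathcal R$ perpendicular to $R$ is odd in the perpendicular component of $p$. Since $\partial_p\mathcal R$ is bounded, it follows that $|R\times\mathcal R|\le K|\ell|$. Also $R\times(\nabla^2U)p=\ell\,U'/r$. Equation (12) therefore gives

$$
\ell'=\eta\,\ell\,\Big[\beta-\frac{U'}r-\nu|p|^2+O(\eta)\Big]. \tag{20}
$$

Thus either $\ell$ never vanishes, or $\ell\equiv0$. In the second case the structure moves on a line through the center, and we call the orbit collinear.

**A monotone quantity.** We have $(R\cdot p)'=|p|^2-rU'+O(\eta r)$. For $\ell\neq0$, the speed therefore cancels in the derivative of $\Lambda=\log|\ell|+\eta\nu R\cdot p$:

$$
\Lambda'=\eta\,\big[\beta-g(r)+O\big(\eta(1+r)\big)\big],\qquad g(r)=(1+\nu r^2)\frac{U'(r)}r. \tag{21}
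$$

Note that $g(0)=\beta_0$ and $g(\infty)=0$. Let $\beta_2=\max g$.

Since $|p|$ is bounded, $\Lambda$ is bounded above as long as $r$ is bounded. On the other hand, if $\beta>\beta_2$ and $1+r\le c(\beta-\beta_2)/\eta$ with $c$ small, then $\Lambda'\ge\eta(\beta-\beta_2)/2$. A non-collinear orbit therefore cannot remain in this disc.

Collinear orbits are exceptional for the full equation as well. Fix $y$, $\delta$ and $\eta$, and consider the map $(X,V)\mapsto\pi(\xi,y)$. This map is injective. Indeed, $\Psi$ preserves the cone $\|\Delta y\|\le|\Delta\xi|$ of differences between two points, and in this cone $|\Delta\xi|$ shrinks by at most the factor $1-\kappa$ per step. That is incompatible with convergence at the rate $2^{-j}$.

By invariance of domain, the map is open. An arbitrarily small change of $(X,V)$ therefore makes $\ell\neq0$ at $\pi Z$. By continuity of $\pi$, this property survives small changes of the history of $w$. So an open and dense set of the initial histories in Result 1 leads to non-collinear orbits.

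**Circular orbits.** In the variables $(r,p_r,\ell)$, Eq. (12) consists of (20) together with

$$
r'=p_r,\qquad p_r'=\frac{\ell^2}{r^3}-U'+\eta(\beta-U''-\nu|p|^2)p_r+O(\eta^2),
$$

where $|p|^2=p_r^2+\ell^2/r^2$. Equilibria with $\ell\neq0$ are circular orbits, and they correspond to rigidly rotating solutions of (3).

Let $r$ range over a compact set on which $U'>0$. The implicit function theorem gives $\ell^2=r^3U'+O(\eta^2)$ and $\beta=g_\eta(r)$, with $g_0=g$. Time reversal (13) followed by a reflection shows that $g_{-\eta}=g_\eta$. Hence $g_\eta=g+O(A)$ in $C^2$.

To determine stability, put $\omega^2=U'/r$, $k_1=rU''/U'-1$ and $k_2=\nu r^2$. Up to terms $O(\eta^2)$, the Jacobian is

$$
\begin{pmatrix}
0&1&0\\
-\omega^2(4+k_1)&-\eta\omega^2k_1&2\ell/r^3\\
\eta\ell\omega^2(2k_2-k_1)/r&0&-2\eta\omega^2k_2
\end{pmatrix}.
$$

Its characteristic polynomial is $\lambda^3+c_2\lambda^2+c_1\lambda+c_0$, where, to the same accuracy,

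$$
c_2=\eta\omega^2(k_1+2k_2),\qquad c_1=\omega^2(4+k_1),\qquad c_0=2\eta\omega^4(k_1+2k_2+k_1k_2)=2\eta\omega^2rg'(r).
$$

From these we find

$$
c_2c_1-c_0=\eta\omega^4\,[k_1^2+2(k_1+2k_2)]+O(\eta^2).
$$

If $g'\ge0$, then $k_1+2k_2>0$. This is clear for $k_1\ge0$, and for $k_1<0$ it follows from $k_1+2k_2\ge-k_1k_2$. The Routh-Hurwitz conditions $c_2>0$, $c_0>0$ and $c_2c_1>c_0$ therefore all hold when $g'>0$. When $g'<0$, we have $c_0<0$, and there is a positive root. When $g'=0$, one root is near zero and the other two have negative real parts.

**Collinear oscillations.** Collinear orbits obey the one-dimensional equation of Sec. V A, with the planar $U$ and $\nu$. The analysis of periodic orbits there used only $\beta_0>0$ and $U'>0$ on $(0,z]$.

Near the center, $g=\beta_0+\Gamma r^2/6+O(r^4)$. On a collinear oscillation of small amplitude $z$, the time average of $r^2$ is $z^2/2+O(z^4)$. By (17), the time average of $\beta-g$ is then $\Gamma z^2/24+O(z^4)+O(\eta)$. If $\Gamma>0$, Eq. (21) shows that $|\ell|$ grows on neighboring orbits.

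**Result 3.** *Let $d=2$, and assume (H). For sufficiently small $A$:*

1. *For $r$ in a compact set where $U'>0$, a rotating structure with orbit radius $r$ exists at $\beta=g(r)+O(A)$. It is stable if $g'(r)>0$ and unstable if $g'(r)<0$. If the maximum of $g$ is nondegenerate and lies at some $r>0$, it gives a saddle-node bifurcation of rotating structures at $\alpha=1/\tau+A\beta_2/3+O(A^2)$.*
2. *For $\beta>\beta_2$, an open and dense set of the initial histories in Result 1 leads to*
$$\limsup_{t\to\infty}|R(t)|\ge c\,(\beta-\beta_2)A^{-1/2}-1.$$
*In particular, no orbit of (12) that is confined to a disc of fixed radius is stable.*
3. *If $\Gamma>0$, collinear oscillations of fixed small amplitude are unstable.*

Stable confined states exist for $\beta$ arbitrarily close to $\beta_2$. They are rotating structures if $\beta_2>\beta_0$, and the pinned state otherwise. Hence $\beta_2$ is the planar depinning threshold stated in (1).

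In [6] the planar motion is described as two oscillations with independent phases. Result 3 shows that for a weak inhomogeneity the phases do interact. Near onset, with $\Gamma>0$, a phase difference of a quarter period is stable and a phase difference of zero is unstable.

### C. Wide beams

The planar threshold becomes elementary for large $B$, with the limit $A\to0$ taken first. Suppose that $U_0=m^{-1}\int Q\,dx>0$. From (4),

$$
U(\sqrt B\,Y)=-\frac1m\int e^{-|Y+x/\sqrt B|^2}Q(x)\,dx\;\longrightarrow\;-U_0e^{-|Y|^2}.
$$

Because $Q$ decays exponentially, the convergence is uniform in $Y$, also for derivatives and with polynomial weights. Hence $g(\sqrt B\,|Y|)\to2\nu U_0|Y|^2e^{-|Y|^2}$ uniformly, and

$$
\beta_0\sim\frac{2U_0}B,\qquad \beta_2\to\frac{2\nu U_0}{e}. \tag{22}
$$

The onset of oscillations thus approaches the free drift threshold $1/\tau$, while the depinning threshold stays a finite multiple of $A$ above it. The last stable orbit has radius $\sqrt B$, to leading order.

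For collinear motion of amplitude $\sqrt B\,Y_1$, the term $U''$ in (16) is $O(1/B)$. Therefore $M$ tends to $\nu\int_0^{Y_1}p^3dY/\int_0^{Y_1}p\,dY$, where $p^2=2U_0(e^{-Y^2}-e^{-Y_1^2})$. As $Y_1\to\infty$, this ratio tends to $2\nu U_0/\sqrt3$.

For every fixed $\beta$ with $2\nu U_0/e<\beta<2\nu U_0/\sqrt3$ and large $B$, collinear oscillations therefore exist. Nevertheless, generic solutions leave the inhomogeneity, by Result 3. A collinear theory overestimates $\alpha_{\rm dep}-1/\tau$ by a factor of at least $e/\sqrt3$ in this limit.

## VI. Conclusions

We have reduced the delayed Swift-Hohenberg equation with a weak inhomogeneity to the second-order equation (12), with a controlled remainder and on a manifold that attracts all nearby solutions. The feedback gives the structure inertia, nonlinear self-propulsion and a friction proportional to the curvature of the potential. Shape deformations do not contribute at the order that determines the thresholds, which helps to explain the accuracy of the rigid-profile model in [6].

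In one dimension we obtained the depinning threshold, identified its mechanism, and proved escape to infinity above it. In two dimensions the threshold is set by circular orbits and differs from the collinear one. In both cases the ratio $(\alpha_{\rm dep}-1/\tau)/(\alpha_{\rm crit}-1/\tau)$ tends to $\beta_d/\beta_0$ as $A\to0$, independently of the delay time. This prediction could be tested in simulations or experiments.

The results have several limits. The properties (H) and (W) of the stationary structure are assumed, not proved for particular parameter values. The bound $A_0$ is not explicit, and we have not evaluated (1) numerically for the parameters of [6]. In two dimensions we prove that the structure reaches distances of order $A^{-1/2}$, far outside the range of the potential, but not that it then settles into straight-line drift. The spirals found in [6] for strong inhomogeneities lie outside the regime treated here.
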